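\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\Nt}{N^{\partial,\mathrm{trop}}}
\newcommand{\qd}{q^{1/2}-q^{-1/2}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

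\begin{document}

\title{A Tropical Computation of Refined Counts\\ without Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhalkin's refined count of real rational curves through points of the boundary of a toric surface becomes an invariant once it is summed over all changes of signs of the real points. Mikhalkin and Blomme expressed this sum through Block--G\"ottsche invariants. We compute each term of the sum. For every generic real configuration, however far from the tropical limit, the refined count equals a count of tropical curves through the logarithmic image of the configuration. For transverse intersections we also find the walls across which the count changes, and its jump. The tropical formula allows real and non-real points of any multiplicity. It therefore applies to non-toric blow-ups, for which it yields refined invariants.
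\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rational curves and boundary conditions}

We count real rational curves in a toric surface whose intersection with the toric boundary is prescribed. Fix a lattice $N$ of rank $2$ and a generator $\omega$ of $\Lambda^2N^*$, and write $z^n$ for the element $n\otimes z$ of the torus $N\otimes\CC^*$. A primitive vector $u\in N$ defines a toric divisor $D_u$, on which the monomial $\omega(u,\cdot)$ is a coordinate. A \textit{boundary point} is thus a pair $p=(u_p,z_p)$ with $u_p$ primitive and $z_p\in\CC^*$. We put $\bar p=(u_p,\bar z_p)$ and $-p=(u_p,-z_p)$.

A rational curve is a map
\begin{equation}\label{curve}
\varphi(t)=\chi\prod_l(t-t_l)^{w_lu_l},\qquad \chi\in N\otimes\CC^*,\qquad \sum_l w_lu_l=0,
\end{equation}
with $u_l$ primitive and $w_l\geqslant1$. The $t_l$ are its \textit{punctures} and the $w_l$ their \textit{orders}. Let $F_u$ be the composition of $\varphi$ with the monomial $\omega(u,\cdot)$. The puncture $t_l$ is sent to the boundary point $(u_l,z_l)$, where $z_l=F_{u_l}(t_l)$, and \eqref{curve} gives the \textit{Menelaus relation} $\prod z_l^{w_l}=\pm1$. An \textit{oriented real curve} is a map \eqref{curve} commuting with conjugation, taken up to the automorphism group $PSL_2(\RR)$ of the upper half-plane $\HH$.

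\begin{defi}
A \textit{configuration} is a finite set $\cP$ of boundary points, each of which has a weight $d_p\geqslant1$ and is declared to be a \textit{contact point} or a \textit{multiple point}. These data are invariant under conjugation, the $u_p$ span $N_\RR$, and
$$\sum_p d_pu_p=0,\qquad \prod_p|z_p|^{d_p}=1.$$
We denote by $\cS(\cP)$ the set of oriented real curves having one puncture of order $d_p$ over each contact point, $d_p$ punctures of order $1$ over each multiple point, and no other puncture.
\end{defi}

The two kinds of points agree in weight $1$. Blowing up the multiple points gives a real rational surface, in general not toric, with an anticanonical cycle. The elements of $\cS(\cP)$ become rational curves in a fixed class, which meet this cycle only at the contact points.

\subsection{Quantum indices and signs}

Let $\Log:N\otimes\CC^*\to N_\RR$ be the map $z^n\mapsto n\log|z|$. For non-real $z$, put $\beta(z)=2\{\arg z/\pi\}-1$, where the braces denote the fractional part. The \textit{log-area} and the \textit{quantum index} of an oriented real curve are
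$$\kappa(\varphi)=\frac1{\pi^2}\int_\HH(\Log\varphi)^*\omega,\qquad k(\varphi)=\kappa(\varphi)-\sum_{t_l\in\HH,\ z_l\notin\RR}w_l\beta(z_l)\ \in\tfrac12\ZZ.$$
This index is due to Mikhalkin \cite{Mik} when the $z_l$ are real or purely imaginary. The correction term is Blomme's \cite{B2}.

Call $\varphi$ \textit{immersed} if $d\log\varphi$ has no zero. Let $\Rot(\varphi)$ be the degree of the logarithmic Gauss map $[d\log\varphi]:\RR P^1\to\mathbb{P}(N_\RR)$, the target being oriented by $\omega$. If an immersed curve has $m$ punctures, $r$ of which lie over real points, we set
$$\sigma(\varphi)=(-1)^{(r-2+\Rot(\varphi))/2}.$$
This is Mikhalkin's sign $(-1)^{(m-\Rot)/2}$ multiplied by $(-1)^{(m+r)/2-1}$, a factor which is constant on $\cS(\cP)$. We use this normalization throughout, also when quoting earlier work.

\subsection{Refined enumerative geometry}

Let $\cP$ be a configuration with at least two real contact points, generic in the sense of Section \ref{sec generic}. Its refined count is
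$$\Rt(\cP)=\sum_{\varphi\in\cS(\cP)}\sigma(\varphi)q^{k(\varphi)}.$$
Assume that $\cP$ contains no two opposite real points. The \textit{symmetrized count} is $R(\cP)=\frac14\sum_{\cP'}\Rt(\cP')$. Here $\cP'$ runs over the configurations, all assumed generic, obtained by replacing each real contact point $p$ by $p$ or $-p$, and by sharing the weight of each real multiple point $p$ between $p$ and $-p$.

Suppose first that $\cP$ consists of $m$ points of weight $1$, including $s$ non-real pairs and at least one real point. There are then at least two real points, since the sum of their vectors lies in $2N$. Let $\Delta(s)$ be the family made of $u_p$ for each real point and of $2u_p$ for each pair. Let $\Nt_{\Delta(s)}$ be its refined tropical invariant, recalled in Section \ref{sec trop}.

\begin{theo}[Mikhalkin \cite{Mik} for $s=0$, Blomme \cite{B1}]\label{known}
If the non-real points are purely imaginary and lie on one toric divisor, then
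$$R(\cP)=\frac{(\qd)^{m-2-s}}{(q-q^{-1})^s}\,\Nt_{\Delta(s)}.$$
\end{theo}

Blomme later allowed arbitrary pairs on all divisors \cite{B2}. He symmetrizes these as well, which produces a factor $2^s$. He also treated toric varieties of higher dimension \cite{B3}. Itenberg and Shustin allowed even contact orders at real points, and curves of genus $1$ and $2$ \cite{IS1,IS2}. In \cite{IS3} they define a quantum index on del Pezzo surfaces with a smooth anticanonical curve.

These refined invariants either symmetrize the configuration or impose even orders at real points. They do not determine $\Rt(\cP)$, which is the count that bounds from below the number of real curves through $\cP$ itself. This count is known not to be invariant, although a partial invariance statement for plane curves of even degree is given in \cite{Mik}. So it cannot be computed just by moving $\cP$ to the tropical limit. For unrefined counts with Welschinger signs, see \cite{AB,SS}.

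Our first result is that $\Rt(\cP)$ is nevertheless given exactly by tropical curves. A \textit{phase} of a tropical curve, defined in Section \ref{sec trop}, attaches a sign $\varepsilon_V$ to each vertex $V$ and a sign to each end. We write $m_V$ for the usual multiplicity of $V$.

\begin{theo}\label{thm exact}
Let $\cP$ be a generic configuration of points of weight $1$, with $s$ non-real pairs and at least one real point. Then
$$\Rt(\cP)=\frac1{(q-q^{-1})^s}\sum_\Gamma\ \sum_{\text{\rm phases}}\ \prod_V\varepsilon_V\,q^{\varepsilon_Vm_V/2}.$$
Here $\Gamma$ runs over the rational tropical curves of degree $\Delta(s)$ whose ends lie on the lines $\omega(u_p,x)=-\log|z_p|$, slightly moved if they are not generic. The phases are those which give to the end of each real point $p$ the sign of $z_p$.
\end{theo}

Summing over the signs of the real points gives Theorem \ref{known}.

Next we describe how $\Rt(\cP)$ changes when the points move on their divisors, real points keeping their signs and non-real points staying non-real. A \textit{wall} is a hypersurface $\prod_{p\in A}|z_p|=1$, where $A$ is a non-empty proper subset of $\cP$, invariant under conjugation, with $\sum_{p\in A}u_p=0$. For two oriented real curves, let $\langle\varphi_1,\varphi_2\rangle$ be the intersection number of their real parts in $N\otimes\RR^*$, oriented by $\Log^*\omega$.

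\begin{theo}\label{thm wall}
In the setting of Theorem \ref{thm exact}, the count $\Rt$ is constant on each component of the complement of the walls. Let $\cP_0=A\sqcup A^c$ be a general point of a wall, and let $\cP_\pm$ be nearby configurations with $\pm\sum_{A}\log|z_p|>0$. Then
$$\Rt(\cP_+)-\Rt(\cP_-)=-\sum_{\varphi_1\in\cS(A)}\ \sum_{\varphi_2\in\cS(A^c)}\langle\varphi_1,\varphi_2\rangle\,\sigma(\varphi_1)\sigma(\varphi_2)\,q^{k(\varphi_1)+k(\varphi_2)}.$$
Consequently $\Rt(\cP)$ is invariant modulo $(1+q)^2$. For plane conics the jump is $\pm q^{-1}(1+q)^2$, so this modulus is optimal.
\end{theo}

Theorem \ref{thm exact} is a special case of Theorem \ref{thm general}, which allows arbitrary weights and multiple points. We state here its symmetrized form. Let $\cP^+=\{p\in\cP:\im z_p\geqslant0\}$. A \textit{splitting} $\lambda$ assigns to each $p\in\cP^+$ a partition $\lambda_p$ of $d_p$, with a single part if $p$ is a contact point. The family $\Delta_\lambda$ has one vector for each part $w$ of each $\lambda_p$, equal to $wu_p$ if $p$ is real and to $2wu_p$ otherwise. Put
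$$a_\lambda=\prod_{p\in\cP^+\text{ multiple}}\frac1{|\Aut\lambda_p|}\prod_{w\in\lambda_p}\frac{(-1)^{w-1}}{w},$$
where $\Aut\lambda_p$ is the group of permutations of equal parts.

\begin{theo}\label{thm invariant}
For a generic configuration with at least two real contact points, $R(\cP)$ does not depend on the position of the points, and
$$R(\cP)=\sum_\lambda a_\lambda\,(\qd)^{|\Delta_\lambda|-2}\,\Nt_{\Delta_\lambda}\prod_{p\in\cP^+}\prod_{w\in\lambda_p}b_{p,w},$$
where
$$b_{p,w}=\begin{cases}
(q^w-q^{-w})^{-1}&\text{if $p$ is not real,}\\
(q^{w/2}+q^{-w/2})/(q^{w/2}-q^{-w/2})&\text{if $p$ is real and multiple, and $w$ is even,}\\
1&\text{otherwise.}
\end{cases}$$
\end{theo}

\begin{rem}
Sums over splittings appear in the complex curve counts of Gross, Pandharipande and Siebert \cite{GPS}, and in their $q$-deformation by Filippini and Stoppa \cite{FS} and Bousseau \cite{Bou}. Shustin \cite{Sh} related the individual tropical terms of that deformation to real curves on toric surfaces. In Theorem \ref{thm invariant} the whole sum counts real curves on the blown-up surface.
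\end{rem}

Here is the plan. Section \ref{sec trop} introduces phases of tropical curves. Section \ref{sec real} studies the log-area, the sign and the degenerations of real rational curves. Section \ref{sec generic} defines generic configurations. Section \ref{sec corr} proves a correspondence theorem which holds away from the tropical limit. Section \ref{sec proofs} contains the general formula and the proofs of the three theorems above.

\section{Tropical curves and their phases}\label{sec trop}

\subsection{Refined tropical invariants}

A \textit{degree} is a family $\Delta=(v_l)_{l\in E}$ of non-zero vectors of $N$ which span $N_\RR$ and add up to $0$. Write $v_l=\ell_lu_l$ with $u_l$ primitive and $\ell_l\geqslant1$. A \textit{rational tropical curve} of degree $\Delta$ is a metric tree with unbounded ends labeled by $E$, together with a map to $N_\RR$. The slope of this map along an oriented edge is the sum of the $v_l$ over the ends lying ahead.

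The end $l$ lies on a line $\omega(u_l,x)=\rho_l$. The family $\rho$ of these \textit{moments} belongs to the hyperplane $H_\Delta=\{\sum\ell_l\rho_l=0\}$. A trivalent vertex with outgoing slopes $a,b,c$ has multiplicity $m_V=|\omega(a,b)|$. A curve is \textit{simple} if it is trivalent and all $m_V$ are non-zero. The moments are linear coordinates on the cone of curves of a given simple type, and the moments of the other curves lie in finitely many hyperplanes of $H_\Delta$; see \cite[Sections 2, 3]{B0}.

\begin{defi}\label{def rho}
We call $\rho\in H_\Delta$ \textit{generic} if it avoids these hyperplanes, if its entries are distinct, and if $\sum e_l\rho_l\neq0$ for all families of integers $0\leqslant e_l\leqslant\ell_l$ not proportional to $(\ell_l)$.
\end{defi}

The generic $\rho$ form finitely many open convex cones. On each of them the combinatorial types of the curves with moments $\rho$ do not change. The next statement uses the multiplicity of Block and G\"ottsche \cite{BG}.

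\begin{theo}[{\cite[Section 3]{B0}}]\label{trop inv}
For any degree $\Delta$, the sum
$$\Nt_\Delta=\sum_\Gamma\prod_V\frac{q^{m_V/2}-q^{-m_V/2}}{\qd}$$
over the rational tropical curves with generic moments $\rho$ is independent of $\rho$.
\end{theo}

\subsection{Phases}

Let $\Gamma$ be simple. Choosing a cyclic order of the edges at each vertex amounts to embedding the tree in an oriented disc. The ends then cut the boundary circle into arcs.

\begin{defi}
A \textit{phase} of $\Gamma$ is such a choice of cyclic orders, together with a labeling of the arcs by elements of $N/2N$ such that the labels on the two sides of the end $l$ differ by $v_l$. If the outgoing slopes at $V$ are $a,b,c$ in cyclic order, we put $\varepsilon_V=\sgn\omega(a,b)$. The sign of the end $l$ is $\varsigma_l=(-1)^{\omega(u_l,\zeta)}$, where $\zeta$ is the label of either adjacent arc.
\end{defi}

Each choice of the $\varepsilon_V$ comes from exactly four phases. Given a function $c_l$ on $\{\pm1\}$ for each end, we set
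$$T_\Delta(\rho;c)=\sum_\Gamma\ \sum_{\text{phases}}\ \prod_V\varepsilon_Vq^{\varepsilon_Vm_V/2}\prod_{l\in E}c_l(\varsigma_l),$$
where $\Gamma$ runs over the curves with generic moments $\rho$. This expression is linear in each $c_l$. If all the $c_l$ are constant, then
\begin{equation}\label{constant}
T_\Delta(\rho;c)=4\,(\qd)^{|\Delta|-2}\,\Nt_\Delta\prod_lc_l.
\end{equation}

\section{Quantum indices and signs of real rational curves}\label{sec real}

\subsection{The space of curves}

Let $E=I\sqcup J$ be a finite set of \textit{real} and \textit{complex ends}, each with a primitive vector $u_l$ and a weight $w_l\geqslant1$. Put $n_l=w_lu_l$. Put $v_l=n_l$ for $l\in I$ and $v_l=2n_l$ for $l\in J$, and assume that $\Delta=(v_l)$ is a degree. Let $L=I\sqcup J\sqcup\bar J$, where $\bar J$ is a second copy of $J$.

Consider the real maps \eqref{curve} with punctures labeled by $L$, where $t_l\in\RR P^1$ for $l\in I$, and $t_l\in\overline\HH=\HH\cup\RR P^1$, $t_{\bar l}=\bar t_l$ for $l\in J$. \textit{We allow punctures with the same vector $u_l$ to coincide.} At least three punctures are distinct, so $PSL_2(\RR)$ acts freely and properly. The quotient $\cM$ is a manifold with corners of dimension $|L|-1$. The evaluation map
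$$\ev:\cM\longrightarrow\Big\{z\in(\RR^*)^I\times(\CC^*)^J:\ \prod_{l\in E}|z_l|^{\ell_l}=1\Big\},\qquad z_l=F_{u_l}(t_l),$$
is smooth, because $F_{u_l}$ has no factor coming from the punctures of direction $u_l$. For the same reason it extends smoothly across the boundary, to $\im t_l<0$. We write $\rho(z)=(-\log|z_l|)_l\in H_\Delta$ and $\theta_l=\arg z_l$. Unless otherwise stated, no puncture is at $t=\infty$.

\subsection{The log-area}

A formula for the log-area of rational curves is also given in \cite{B2}.

\begin{lem}\label{area}
Order $E$ arbitrarily and take arguments in $[0,\pi]$. On $\cM$ one has
\begin{equation}\label{kappa}
\kappa=\sum_{l<l'}\omega(v_l,v_{l'})\Big(\frac{\arg(t_l-\bar t_{l'})}{\pi}-\frac12\Big),\qquad d\kappa=\frac2\pi\sum_{l\in J}w_l\,d\theta_l.
\end{equation}
Moreover $k\equiv\frac12\sum_{l<l'}\omega(v_l,v_{l'})$ modulo $\ZZ$.
\end{lem}

\begin{proof}
For $b\in\overline\HH$ let $f_b=\frac12\log|(t-b)(t-\bar b)|$. Then $\Log\varphi=\Log\chi+\sum_Ef_{t_l}v_l$. For $b,c\in\HH$, Stokes' formula gives
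$$\int_\HH df_b\wedge df_c=\lim_{R\to\infty}\operatorname{Re}\int_{-R}^R\frac{\log(t-\bar b)}2\Big(\frac1{t-c}+\frac1{t-\bar c}\Big)dt.$$
Close the contour in $\HH$. The pole at $c$ gives $\pi i\log(c-\bar b)$, and the half-circle gives $\pi i\log R-\pi^2/2+o(1)$. So the limit is $\pi^2/2-\pi\arg(c-\bar b)=\pi\arg(b-\bar c)-\pi^2/2$. The density of $df_b\wedge df_c$ is $O(|t-b|^{-1}|t-c|^{-1})$, and $O(|t|^{-3})$ at infinity. The formula therefore extends by continuity to distinct $b,c\in\overline\HH$, which proves the first identity.

For $l\in E$, the form
$$\frac12\sum_{l'\in E}\omega(v_l,v_{l'})\,d\big(\arg(t_l-t_{l'})+\arg(t_l-\bar t_{l'})\big)$$
equals $2w_ld\theta_l$ if $l\in J$ and vanishes if $l\in I$. Sum over $l$. The terms $d\arg(t_l-t_{l'})$ are symmetric in $l,l'$ and cancel. The terms $d\arg(t_l-\bar t_{l'})$ are antisymmetric and add up to $\pi\,d\kappa$.

Finally, $k\equiv\kappa-\frac2\pi\sum_Jw_l\theta_l$ modulo $\ZZ$, and this class is locally constant. Each component of $\cM$ contains a curve whose punctures are all real, and there the congruence follows from the first identity.
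\end{proof}

\subsection{The sign as a local degree}

Signs defined by the evaluation map were used in \cite{B3}. We relate them to $\Rot$ through a quadratic form. Let $\cV=\{\xi\in\CC^L:\xi_{\bar l}=\bar\xi_l\}$, where $\bar l=l$ for $l\in I$. For $\varphi\in\cM$ put
$$Q(\xi,\xi')=\sum_{\{l,l'\}\subset L}\omega(n_l,n_{l'})\frac{(\xi_l-\xi_{l'})(\xi'_l-\xi'_{l'})}{t_l-t_{l'}},$$
omitting the terms with $\omega(n_l,n_{l'})=0$. This is a real symmetric form on $\cV$. Since $\sum_Ln_l=0$, its kernel contains $\mathbf1=(1)_l$ and $\mathbf t=(t_l)_l$. We call $\varphi$ \textit{regular} if $Q$ is non-degenerate on $\cV/\langle\mathbf1,\mathbf t\rangle$. We then put $\hs(\varphi)=(-1)^{i_+-|J|}$, where $i_+$ is the positive index of $Q$.

At a puncture $a$ of direction $u$, put $h(a)=F_u'(a)/F_u(a)$. If $a$ is real, put $\eta(a)=-\sgn h(a)$.

\begin{lem}\label{sign}
\begin{enumerate}[label=(\roman*)]
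\item The regular curves are the regular points of $\ev$. For suitable orientations, the local degree of $\ev$ at each of them is $\hs$.
\item A curve with distinct punctures is regular if and only if it is immersed. The signature of $Q$ is then $\Rot(\varphi)$, so that $\hs(\varphi)=(-1)^{(|I|-2+\Rot(\varphi))/2}$.
\item Let $\psi$ be obtained from $\varphi$ by merging the coinciding punctures. If $\psi$ is immersed and $h\neq0$ at the merged punctures, then $\varphi$ is regular and
$$\hs(\varphi)=\hs(\psi)\prod_a\eta(a)^{i(a)-1}.$$
Here $a$ runs over the real merged punctures, and $i(a)$ is the number of ends of $I$ located at $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=d\log\varphi/dt=\sum_Ln_l/(t-t_l)$ and $g=\sum_Lt_ln_l$. Choose the coordinate so that $d\log\varphi$ does not vanish at $\infty$, which means $g\neq0$.

(i) The parametrized curves form a principal $N\otimes\RR^*$-bundle over an open subset of $(\RR P^1)^I\times\overline\HH^J$. This space is oriented, hence so is its quotient $\cM$ by a connected group. A tangent vector is a pair $(X,\xi)\in N_\RR\oplus\cV$, the variation of $(\log\chi,\mathbf t)$. A fixed basis of $\mathfrak{sl}_2$ acts by $(0,\mathbf1)$, $(0,\mathbf t)$, $(-g,(t_l^2)_l)$. The forms $w_l\,d\log z_l$ identify the tangent space of the target with the dual of $\cV/\langle\mathbf1\rangle$, and
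$$\sum_{l\in L}\xi'_l\,w_l\,d\log z_l(X,\xi)=\omega\Big(\sum_l\xi'_ln_l,X\Big)+Q(\xi,\xi').$$
Take $g'$ with $\omega(g,g')=1$ and a positive basis $(\mathbf1,\mathbf t,\mathbf e)$ of $\cV$. Then $(g',\mathbf e)$ is a basis of the tangent space of $\cM$, whose orientation is the same for all $\varphi$. In this basis and the basis dual to $(\mathbf t,\mathbf e)$, the differential of $\ev$ is block triangular, with diagonal blocks $1$ and $Q(\mathbf e,\mathbf e)$. The sign of its determinant is $\hs$ up to a constant, which we absorb in the orientation.

(ii) This is the classical argument of Hermite and Hurwitz for Bezoutians. For $\xi^s=(1/(s-t_l))_l\in\CC^L$, a direct computation gives
$$Q(\xi^s,\xi^t)=\frac{\omega(G(s),G(t))}{t-s}.$$
Any $|L|-2$ distinct vectors $\xi^s$ form, together with $\mathbf1$ and $\mathbf t$, a basis of $\CC^L$. Indeed, a relation would give a non-zero polynomial of degree less than $|L|$ vanishing at all the $t_l$. So if $G(s)=0$, then $\xi^s$ is an extra element of the kernel.

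If $G$ has no zero, the complex Gauss map has degree $|L|-2$. The preimages $s$ of a general real direction give an orthogonal basis $(\xi^s)$ of the quotient, with $Q(\xi^s,\xi^s)=\omega(G(s),G'(s))\neq0$. A real $s$ contributes its local degree to the signature, and a conjugate pair contributes $0$.

(iii) The space $\cV$ is the orthogonal sum of the following subspaces. The first consists of the vectors which are constant on each group of coinciding punctures, and carries the form of $\psi$. Then, for each merged puncture $a\in\overline\HH$, we take the vectors supported at $a$ and $\bar a$ with $\sum_{t_l=a}w_l\xi_l=0$. On these the form is $h(a)\sum_{t_l=a}w_l\xi_l^2$, plus its conjugate if $a$ is not real.

Let $j$ be the number of ends of $J$ at $a$. If $a$ is not real, passing from $\psi$ to $\varphi$ increases both $i_+$ and $|J|$ by $j-1$. If $a$ is real, $|J|$ increases by $j$, while $i_+$ increases by $i(a)+j-1$ if $h(a)>0$ and by $j$ if $h(a)<0$.
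\end{proof}

\subsection{Degenerations}

Let $X$ be a smooth projective toric surface containing the divisors $D_{u_l}$, and let $\varphi_\nu\in\cM$ be a sequence with $\ev(\varphi_\nu)\to z$. After extraction, the same punctures coincide for all $\nu$, and we give them a common mark. After a further extraction, $\varphi_\nu$ converges to a stable map $f:C\to X$ of genus $0$ \cite{FP}, on which the conjugation acts. The next lemma is close to \cite[Section 4]{GPS}.

\begin{lem}\label{limit}
\begin{enumerate}[label=(\roman*)]
\item No non-constant component of $C$ is mapped into the toric boundary $\partial X$.
\item Every connected component of $f^{-1}(\partial X)$ contains a mark $l\in L$ and is mapped to $(u_l,z_l)$; we denote it by $B_l$. The contact orders of the non-constant components along $B_l$ add up to the total weight of the marks in $B_l$.
\item If there is only one non-constant component, then $\varphi_\nu$ converges in $\cM$.
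\end{enumerate}
\end{lem}

\begin{proof}
Let $C'$ be a non-constant component. Write $\varphi_\nu$ as in \eqref{curve}, in complex coordinates which converge to a coordinate on $C'$ and in which all punctures have finite limits. Let $A\subset L$ be the set of punctures with a given limit, and $n_A=\sum_An_l$. By antisymmetry,
$$\sum_{l\in A}w_l\log|z_l|=\omega(n_A,\Log\chi_\nu)+\sum_{l\in A,\ l'\notin A}\omega(n_l,n_{l'})\log|t_l-t_{l'}|,$$
so $\omega(n_A,\Log\chi_\nu)$ is bounded. Suppose that $f(C')=D_u$. Then $F_u$ converges on $C'$ to a non-constant function. Hence $\omega(u,\Log\chi_\nu)$ is bounded and some $n_A$ is not parallel to $u$. So $\Log\chi_\nu$ is bounded and $f(C')$ meets the torus, a contradiction. This proves (i).

By (i), a connected component $B$ of $f^{-1}(\partial X)$ is mapped to a point. Take a local equation of a toric divisor through this point, and apply the argument principle to it on the part of the domain of $\varphi_\nu$ close to $B$. This gives (ii).

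In case (iii), the $t_l$ and $\chi_\nu$ converge. By (ii), punctures with the same limit have the same direction. The real structures are determined by their values at three punctures of different directions, so they converge too. After a convergent change of coordinates, we may thus assume that the coordinates are real and that the chosen half is $\HH$.
\end{proof}

\begin{prop}\label{proper}
Assume that $\rho(z)$ is generic. Then either $\varphi_\nu$ converges in $\cM$, or $|I|\leqslant1$ and $\kappa(\varphi_\nu)\to0$.
\end{prop}

\begin{proof}
The sets $B_l\cup B_{\bar l}$, for $l\in E$, are disjoint because the $\rho_l$ are distinct. Let $e_l$ be the total contact order of a non-constant component along $B_l\cup B_{\bar l}$. Its Menelaus relation gives $\sum e_l\rho_l=0$, so all $e_l$ are positive by Definition \ref{def rho}. The quotient of the dual tree of $C$ by the conjugation is a tree. In it, only one non-constant component can be adjacent to two given sets $B_l\cup B_{\bar l}$. So either Lemma \ref{limit}(iii) applies, or there are exactly two non-constant components $C'$ and $\bar C'$, which are conjugate.

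Consider the second case, and let $x$ be the node of $C'$ leading to $\bar C'$. If $x\notin B_l\cup B_{\bar l}$, then $x$ separates the marks $l$ and $\bar l$, and in particular $l\in J$. This holds for all $l\in E$ with at most one exception, so $|I|\leqslant1$. For two such marks $t,t'$ on the side of $C'$, the cross-ratio $|t-t'|^2/|t-\bar t'|^2$ tends to $0$. Using $PSL_2(\RR)$, we may therefore assume that all the non-exceptional $t_l$ tend to $i$, and that the exceptional one lies on the segment $[0,i]$. All the arguments in \eqref{kappa} then tend to $\pi/2$.
\end{proof}

\section{Generic configurations}\label{sec generic}

From now on, $\cP$ has two distinguished contact points $p_1,p_2$, which are both real or are conjugate. A \textit{weak solution} is defined like an element of $\cS(\cP)$, except that the punctures over a multiple point $p$ may have any orders adding up to $d_p$.

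\begin{defi}\label{def generic}
The configuration $\cP$ is \textit{generic} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item If integers $0\leqslant e_p\leqslant d_p$, not all zero, satisfy $\sum e_pu_p=0$ and $\prod z_p^{e_p}=\pm1$, then $e_{p_1}$ and $e_{p_2}$ are both positive.
\item Every weak solution is immersed, and $h\neq0$ at its punctures over the multiple points.
\end{enumerate}
\end{defi}

By Lemma \ref{sign}, the weak solutions are then regular points in fibers of finitely many algebraic maps. So they are finite in number.

\begin{lem}
Fix the points other than $p_1,p_2$, in such a way that no family $(e_p)$ supported on them violates (G1). Then $\cP$ is generic for all but finitely many positions of $p_1,p_2$.
\end{lem}

The assumption holds when the moduli $|z_p|$ are general. This remains true if some points are purely imaginary, or if some real multiple points are required to be opposite.

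\begin{proof}
A family in which exactly one of $e_{p_1},e_{p_2}$ vanishes excludes finitely many positions. Suppose that (G2) fails for infinitely many. Its failure is an algebraic condition on complex curves with given orders. So there is a holomorphic family $\varphi_\tau$ of such curves, all violating (G2) in the same way, in which only $p_1$ and $p_2$ move and $\partial_\tau z_{p_1}\neq0$. Consider the form
$$\alpha=\omega(\partial_\tau\log\varphi_\tau,\ d\log\varphi_\tau),$$
which is unchanged by reparametrizations depending on $\tau$. Near a puncture of direction $u$ and order $w$, choose a monomial complementary to $\omega(u,\cdot)$ and a local coordinate $t$ in which this monomial equals $t^w$. Then $\alpha=\pm w\,\partial_\tau\log F_u\,dt/t$.

Thus $\alpha$ has non-zero residue over $p_1$, and it has at most two simple poles. So it has no zero on $\CC P^1$. But $\alpha$ vanishes at a zero of $d\log\varphi_\tau$. It also vanishes at a puncture over a fixed point where $h=0$ for all $\tau$. This is a contradiction.
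\end{proof}

\begin{rem}
Two contact points are needed for the problem to be finite in general. Take a solution of a problem with at most one contact point, and double all the weights. The double covers of this solution, ramified at the contact puncture if there is one, form an infinite family of solutions.
\end{rem}

\section{Correspondence theorem}\label{sec corr}

We return to the space $\cM$ of Section \ref{sec real}. For a regular value $z$ of $\ev$, put
$$Z(z)=\sum_{\ev(\varphi)=z}\hs(\varphi)\,q^{\kappa(\varphi)}.$$
For $l\in I$, let $c_l(\varsigma)$ be $1$ if $\varsigma z_l>0$ and $0$ otherwise. For $l\in J$ and $z_l\notin\RR$, let
\begin{equation}\label{weight}
c_l(\varsigma)=\sum_{\substack{\nu\in\ZZ,\ \nu\pi>\theta_l\\(-1)^\nu=\varsigma}}q^{2w_l(\theta_l/\pi-\nu)}=\frac{q^{w_l(\beta(z_l)-\varsigma\sgn\im z_l)}}{q^{2w_l}-q^{-2w_l}}.
\end{equation}
Fractions are always expanded in decreasing powers of $q$.

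\begin{theo}\label{corr}
For almost all $z$, the series $Z(z)$ and $T_\Delta(\rho(z);c)$ have the same terms of positive exponent. They are equal if $|I|\geqslant2$.
\end{theo}

We argue by induction on $|J|$.

\subsection{Real ends}

\begin{proof}[Proof of Theorem \ref{corr} for $J=\emptyset$]
Let $\rho=\rho(z)$ be generic. Curves with generic $\rho\circ\ev$ have distinct punctures. Fix their cyclic order, say $1,\dots,m$, and fix the quadrant in $N\otimes\RR^*$ of each arc between punctures. Quadrants are indexed by $N/2N$, and crossing $t_l$ adds $v_l$ to the index. The sign of $z_l$ is $(-1)^{\omega(u_l,\zeta)}$, where $\zeta$ indexes an adjacent arc. These are the rules defining phases. By \eqref{kappa}, all the curves with these data have $\kappa=\frac12\sum_{l<l'}\omega(v_l,v_{l'})$.

Normalize by $t_m=\infty$, $t_1=0$, $t_2=1$, and omit the factor of $t_m$ in \eqref{curve}. Put $x=-\Log\chi$ and $t_{l+1}-t_l=e^{-y_l}$, so that $y_1=0$. The curves with the fixed data are parametrized by $(x,y)\in N_\RR\times\RR^{m-3}$. The map $\Phi=\rho\circ\ev$ is given by $\Phi_m=\omega(u_m,x)$ and
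$$\Phi_l=\omega(u_l,x)-\sum_{l'<m,\ l'\neq l}\omega(u_l,v_{l'})\log|t_l-t_{l'}|\qquad(l<m).$$
For $l<l'<m$ let $y_{ll'}=y_{l'l}=\min(y_l,\dots,y_{l'-1})$. Replacing $-\log|t_l-t_{l'}|$ by $y_{ll'}$ gives a piecewise linear map $\Phi^{\rm trop}$ to $H_\Delta$, at distance at most some constant $C$ from $\Phi$.

This is the tropical moment map. Indeed, $y$ determines a planar metric tree rooted at the end $m$, in which the paths to the ends $l$ and $l'$ separate at height $y_{ll'}$. Send the point of height $y_0$ on the path to $l$ to $x+\sum_{l'<m}\min(y_0,y_{ll'})v_{l'}$, where $y_{ll}=+\infty$. This identifies the pairs $(x,y)$ with the tropical curves whose tree embeds in the disc with the given cyclic order of ends. Their moments are $\Phi^{\rm trop}(x,y)$.

By Proposition \ref{proper}, $\Phi$ is proper over the cone of generic values containing $\rho$. So its degrees at $\rho$ and at $\Lambda\rho$ agree for all $\Lambda>0$. For large $\Lambda$, the closed ball of radius $C$ around $\Lambda\rho$ lies in this cone, and its preimage under $\Phi^{\rm trop}$ is compact. The linear homotopy then shows that $\Phi$ and $\Phi^{\rm trop}$ have the same degree at $\Lambda\rho$. Since $\Phi^{\rm trop}$ is homogeneous, they have the same degree at $\rho$.

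It remains to find the local degree of $\Phi^{\rm trop}$ at a simple curve $\Gamma=(x,y)$. Each minimum $y_{ll'}$ is attained only once. So the differential of $\Phi$ at $(\Lambda x,\Lambda y)$ tends to that of $\Phi^{\rm trop}$ as $\Lambda\to\infty$, and the local degree is the sign $\hs$ of the corresponding real curve.

Let $V$ be the vertex where the paths to $l$ and $l+1$ separate, and let $a,b$ be their slopes after $V$. In the affine coordinate in which $t_l=0$ and $t_{l+1}=1$, the derivative $G$ tends to $a/t+b/(t-1)$. The direction of this limit is a real M\"obius map of degree $-\sgn\omega(a,b)=-\varepsilon_V$. The $m-2$ vertices thus provide $m-2$ distinct real preimages of a general direction under the Gauss map, and there can be no others. Hence $\Rot=-\sum\varepsilon_V$, and $\hs=\prod\varepsilon_V$ by Lemma \ref{sign}(ii).

Finally, group the pairs $l<l'<m$ by the vertex where their paths separate. This gives $\kappa=\frac12\sum\varepsilon_Vm_V$. Summing over cyclic orders and quadrants yields $Z(z)=T_\Delta(\rho;c)$.
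\end{proof}

\subsection{Complex ends}

We now rotate a non-real point until the corresponding puncture reaches the real line. The resulting sum of geometric series is analogous to Brion's formula for the lattice points of a polytope \cite{Br}.

\begin{proof}[Proof of the induction step]
Fix $j\in J$, and write $w=w_j$ and $\theta=\theta_j$. Let $\theta_0\notin\pi\ZZ$ be an argument of the prescribed value of $z_j$. Let $K\subset\cM$ be the set of curves which satisfy all the conditions $\ev=z$ except the one on $\theta$. On $K$, the punctures of the other complex ends are non-real.

By Sard's theorem, for almost all $z$ the set $K$ is a one-dimensional manifold, transverse to the face $\im t_j=0$, with boundary on that face. A boundary point is a solution $\psi$ of the problem in which $j$ is replaced by a real end of weight $2w$, located at $\pm|z_j|$. Let $Z_\pm$ be the counts for these two problems. We may assume that the induction hypothesis applies to them. We may also assume that $h(t_j)\neq0$ on $\partial K$. Indeed $F_{u_j}$ is not constant, so the zero set of $h(t_j)$ has measure zero in the face.

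By Lemma \ref{sign}(i), we can orient $K$ so that $\hs\,d\theta$ is positive at the regular points of $\ev$. At a boundary point, $\im t_j$ is a coordinate on $K$ and $d\theta=h(t_j)\,d\im t_j$. Also $\hs=\eta(t_j)\hs(\psi)$ there, by Lemma \ref{sign}(iii). So $K$ is oriented outwards at $\psi$ exactly when $\hs(\psi)=1$.

Fix $\kappa_0\in\RR$, positive if $|I|\leqslant1$. By Lemma \ref{area}, the function $\theta-\pi\kappa/2w$, with values in $\RR/2\pi\ZZ$, is locally constant on $K$. Let $K_0$ be the part of $K$ where this function equals $\theta_0-\pi\kappa_0/2w$ and where $\kappa\geqslant\kappa_0$. It is compact by Proposition \ref{proper}. Its boundary has two parts:
\begin{itemize}[label=-]
\item the curves $\varphi\in\ev^{-1}(z)$ with $\kappa=\kappa_0$, where $K_0$ is oriented inwards exactly when $\hs(\varphi)=1$;
\item the curves $\psi\in\partial K$ such that, for some integer $\nu>\theta_0/\pi$, the sign of $z_j$ is $(-1)^\nu$ and $\kappa=\kappa_0+2w(\nu-\theta_0/\pi)$.
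\end{itemize}
The signed number of boundary points is zero. Hence $q^{\kappa_0}$ has the same coefficient in $Z(z)$ and in $c_j(1)Z_++c_j(-1)Z_-$. This coefficient involves only terms of $Z_\pm$ of exponent greater than $\kappa_0$. The induction hypothesis and the linearity of $T_\Delta$ in $c_j$ finish the proof.
\end{proof}

\section{Statement of the general formula and proofs}\label{sec proofs}

\subsection{The general formula}

Let $\lambda$ be a splitting of $\cP$. To the end of $\Delta_\lambda$ given by a part $w$ of $\lambda_p$ we attach the following function of $\varsigma=\pm1$. If $p$ is not real, $c_{p,w}=(q^w-q^{-w})^{-1}$. If $p$ is real, $c_{p,w}(\varsigma)$ is given by the table
$$\renewcommand{\arraystretch}{1.9}
\begin{array}{l|cc}
 & \varsigma z_p>0 & \varsigma z_p<0\\ \hline
p\text{ multiple and }w\text{ even}\quad & \quad\dfrac{q^w+q^{-w}}{q^w-q^{-w}}\quad & \dfrac{2}{q^w-q^{-w}}\\
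\text{otherwise} & 1 & 0
\end{array}$$
Let $\rho_\lambda$ be any generic family of moments which is close enough to the family giving the value $-\log|z_p|$ to all parts of $\lambda_p$.

\begin{theo}\label{thm general}
Let $\cP$ be a generic configuration.
\begin{enumerate}[label=(\roman*)]
\item If $p_1$ and $p_2$ are real, then
$$\Rt(\cP)=\sum_\lambda a_\lambda\,T_{\Delta_\lambda}(\rho_\lambda;c),$$
and each term is independent of the choice of $\rho_\lambda$.
\item In all cases, replace $c_{p,w}$ at the non-real points by
\begin{equation}\label{area weight}
\frac{q^{w(\beta(z_p)-\varsigma)}+q^{-w(\beta(z_p)-\varsigma)}}{q^{2w}-q^{-2w}}.
\end{equation}
Then the sum in (i) has the same terms of positive exponent as
$$\sum_{\varphi\in\cS(\cP)}\frac{\sigma(\varphi)}{|\Aut\varphi|}\,q^{\kappa(\varphi)}.$$
\end{enumerate}
\end{theo}

Here $\Aut\varphi$ is the stabilizer of $\varphi$ in $PSL_2(\RR)$. It is trivial if there is a real contact point. Reversing the orientation changes the sign of $\kappa$ and multiplies $\sigma$ by $(-1)^r$. Moreover, if $p_2=\bar p_1$, then $\kappa$ cannot vanish for a general argument of $z_{p_1}$, since $k\in\frac12\ZZ$. So (ii) determines the count also when there is no real point.

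\begin{proof}
Fix $\lambda$. We realize each part $w$ of $\lambda_p$ as an end in the sense of Section \ref{sec real}.
\begin{itemize}[label=-]
\item If $p$ is not real, take a complex end of weight $w$, located near $z_p$ or near $\bar z_p$.
\item If $p$ is real and multiple and $w$ is even, take a complex end of weight $w/2$, located near $z_p$, above or below the real axis.
\item Otherwise take a real end of weight $w$, located near $z_p$.
\end{itemize}
There are two choices for each complex end, and the degree is always $\Delta_\lambda$. Let $z$ tend to the indicated positions through values for which Theorem \ref{corr} holds, with $\rho(z)$ in the cone of $\rho_\lambda$. Let $Z_\lambda$ be the sum of the limits of $Z(z)$ over all choices. We compute it in two ways.

\textit{The tropical side.} Add the limits of \eqref{weight} for the two choices. At a non-real point we obtain \eqref{area weight}, since $\beta(\bar z)=-\beta(z)$. At a real point we obtain the first row of the table. By Theorem \ref{corr}, $Z_\lambda$ and $T_{\Delta_\lambda}(\rho_\lambda;c)$, taken with the functions of (ii), have the same terms of positive exponent. They are equal if $p_1,p_2$ are real.

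\textit{The real side.} Consider a stable limit of curves of $\ev^{-1}(z)$. By Lemma \ref{limit}(ii), the contact orders of a non-constant component form a family $(e_p)$ as in (G1). So this component passes through $p_1$ and $p_2$. Only one mark lies over each of these two points, so the component meets the two corresponding sets $B_l$. As the limit has genus $0$, there is only one non-constant component. By Lemma \ref{limit}(iii), the curves converge in $\cM$.

The limit is a weak solution $\psi$, together with a distribution of the ends among its punctures for which the weights add up to the orders. Conversely, by (G2) and Lemma \ref{sign}(iii), every such point of $\cM$ is regular. Hence the extension of $\ev$ across the boundary takes the value $z$ exactly once near it.

This nearby curve belongs to $\cM$ if and only if $\im t_j>0$ for all $j\in J$. The condition is automatic when $t_j$ tends to a point of $\HH$. Suppose that $t_j$ tends to a real puncture $a$ over $p$. Since $F_{u_p}$ is real, we have $\arg(z_j/z_p)=(h(a)+o(1))\im t_j$. So the condition holds for exactly one of the two choices made for $j$.

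Introduce a variable $x_a$ for each puncture $a\in\overline\HH$ of $\psi$ lying over a multiple point, and let $o(a)$ be its order. To a multiple point $p\in\cP^+$ attach the following list of quantities:
\begin{itemize}[label=-]
\item if $p$ is not real, $x_b$ for each $b\in\HH$ over $p$ or $\bar p$;
\item if $p$ is real, $\eta(a)x_a$ for each real $a$ over $p$, and both $\sqrt{x_b}$ and $-\sqrt{x_b}$ for each $b\in\HH$ over $p$.
\end{itemize}
Let $S_{p,w}$ be the sum of their $w$-th powers. By the previous paragraph, $S_{p,w}$ enumerates the ways of choosing and placing the end given by a part $w$ of $\lambda_p$, with a factor $\eta(a)$ when a real end is placed at $a$. By Lemma \ref{sign}(iii), the contribution of $\psi$ to $Z_\lambda$ is therefore the coefficient of $\prod x_a^{o(a)}$ in
\begin{equation}\label{contribution}
\frac{\hs(\psi)\,q^{\kappa(\psi)}}{|\Aut\psi|}\ \prod_{a\text{ real}}\eta(a)\ \prod_{p\in\cP^+\text{ multiple}}\ \prod_{w\in\lambda_p}S_{p,w}.
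\end{equation}
Here $a$ runs over punctures over multiple points. We divide by $|\Aut\psi|$ because this group acts freely on the distributions of the ends.

Multiply by $a_\lambda$ and sum over $\lambda$. By Newton's formula, the power sums of the list of $p$ combine into its elementary symmetric function of degree $d_p$. This is a homogeneous part of $\prod(1+x_b)$ if $p$ is not real, and of $\prod(1+\eta(a)x_a)\prod(1-x_b)$ if $p$ is real. So the total contribution of $\psi$ vanishes unless all the $o(a)$ equal $1$, that is, unless $\psi\in\cS(\cP)$.

In that case the factors $\eta(a)$ cancel. There remains a factor $-1$ for each puncture in $\HH$ over a real point. By Lemma \ref{sign}(ii), these factors turn $\hs(\psi)$ into $\sigma(\psi)$. This proves (ii).

For (i), we divide the term of each choice by $q^{\sum w_j\beta(z_j)}$ before summing, where $j$ runs over the ends located at non-real points of $\cP$. On the real side this replaces $\kappa(\psi)$ by $k(\psi)$. On the tropical side it replaces $\beta(z_p)$ by $0$ in \eqref{area weight}, which gives $(q^w-q^{-w})^{-1}$. Finally, \eqref{contribution} does not involve $\rho_\lambda$.
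\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exact}]
This is Theorem \ref{thm general}(i) when all weights are $1$. There is then a single splitting, of degree $\Delta(s)$.
\end{proof}

\begin{expl}
Take two real contact points of weight $1$ and of the same sign, with directions $(2,-1)$ and $(-2,-1)$, and a real multiple point of weight $2$ with direction $(0,1)$. There are two oriented solutions, of the form $t\mapsto(\chi_1t^2,\pm\chi_2(t^2-b)/t)$. Both have $k=0$ and $\sigma=-1$, so $\Rt=-2$.

If the three points have the same sign, then $b>0$ and the two branches at the node are real. The splittings $(1,1)$ and $(2)$ contribute $(q-q^{-1})^2$ and $-(q^2+q^{-2})$. Otherwise $b<0$ and the node is solitary. The two splittings then contribute $0$ and $-2$.
\end{expl}

\subsection{Symmetrization}

\begin{proof}[Proof of Theorem \ref{thm invariant}]
Apply Theorem \ref{thm general}(i) to each configuration $\cP'$. A pair formed by $\cP'$ and one of its splittings $\lambda'$ amounts to a splitting $\lambda$ of $\cP$ with a sign attached to each part at a real point, up to permutation of equal parts. By the orbit-stabilizer formula, summing over these pairs with coefficients $a_{\lambda'}$ is the same as summing over $\lambda$ with coefficients $a_\lambda$, and then over all assignments of signs.

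Since each term is independent of the perturbation, we may use the same $\rho_\lambda$ for all assignments. By linearity, the function attached to a part at a real point becomes $c_{p,w}+c_{-p,w}$. This function is constant. It equals $1$ in the second row of the table, and in the first row it equals
$$\frac{q^w+2+q^{-w}}{q^w-q^{-w}}=\frac{q^{w/2}+q^{-w/2}}{q^{w/2}-q^{-w/2}}.$$
The formula now follows from \eqref{constant}, and the invariance from Theorem \ref{trop inv}.
\end{proof}

\begin{rem}
Consider three configurations which differ only by points on one divisor, other than $p_1,p_2$. The first has two real points of weight $1$, the second has a conjugate pair of weight $1$, and the third has a real multiple point of weight $2$. By Theorem \ref{thm invariant}, their invariants satisfy
$$R_{\rm real}=(q+q^{-1})\,R_{\rm pair}+2\,R_{\rm double}.$$
This is a refined analogue of Welschinger's relation between the invariants of a surface and those of its blow-up \cite{W}.
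\end{rem}

\subsection{Wall-crossing}

\begin{proof}[Proof of Theorem \ref{thm wall}]
Take one real end for each real point and one complex end for each pair, all of weight $1$. Where the $z_j$, $j\in J$, are non-real, $k$ is locally constant on $\cM$ by Lemma \ref{area}. By Lemma \ref{sign}, each coefficient of $\Rt(\cP)$ is a sum of $2^s$ degrees of $\ev$, one for each choice of a point in each pair.

By Lemma \ref{limit}, $\ev$ is proper away from the configurations having a non-empty proper subset $A$ with
\begin{equation}\label{sub}
\sum_{p\in A}u_p=0,\qquad\prod_{p\in A}z_p=\pm1.
\end{equation}
If $A=\bar A$, this defines a wall. If $A\neq\bar A$, it imposes a condition on the arguments. It also imposes a condition on the moduli, because the function $1_A+1_{\bar A}$ is even at real points and odd at some other point. These last loci have codimension $2$, so they do not disconnect the chambers. This proves the first assertion.

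Let $\cP_0$ be a general point of the wall of $A$. Its points are distinct, and only $A$ and $A^c$ satisfy \eqref{sub}. By Sard's theorem, the curves of $\cS(A)$ and $\cS(A^c)$ are regular and finite in number. (If the vectors of $A$ are collinear, then $\cS(A)$ is empty unless $A$ consists of two real points. In that case its elements are orbits of a one-parameter subgroup, with $k=0$ and $\sigma=1$, and the argument below applies to them as well.) The real parts of these curves meet transversally, since $A$ can be translated by $N\otimes\RR_{>0}$ without leaving the wall.

Consider solutions which leave every compact subset of $\cM$ as $\cP\to\cP_0$. By Lemma \ref{limit}, their stable limit has two non-constant components, passing through $A$ and $A^c$. Each $B_l$ has weight $1$ and so meets only one of them. By stability there is no contracted component. The limit thus consists of oriented curves $\varphi_1\in\cS(A)$ and $\varphi_2\in\cS(A^c)$, joined at a real point $\chi$ of the torus. Put the node at $t=\infty$ on $\varphi_1$ and at $t=0$ on $\varphi_2$. The nearby oriented curves are
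$$\varphi_\tau(t)=\chi\prod_{l\in A}(t-a_l)^{u_l}\prod_{l\notin A}(1-\tau t/b_l)^{u_l},\qquad\tau>0,$$
where $a_l$ and $b_l$ are the punctures of small deformations of $\varphi_1$ and $\varphi_2$, and $\chi$ is their intersection point. These deformations and $\tau\geqslant0$ are local coordinates, in which $\ev$ is smooth. The face $\tau=0$ is mapped locally diffeomorphically onto the wall.

The oriented tangent vectors of the two branches at the node are $G_1=\sum_Aa_lu_l$ and $G_2=-\sum_{A^c}u_l/b_l$. We have
$$\sum_{l\in A}\log|z_l|=\sum_{l\in A,\ l'\notin A}\omega(u_l,u_{l'})\log|1-\tau a_l/b_{l'}|=\tau\,\omega(G_1,G_2)+O(\tau^2).$$
So each intersection point yields exactly one solution, on the side of the wall given by the sign of $\omega(G_1,G_2)$. The other solutions stay in a compact subset of $\cM$, and contribute equally on both sides.

Let $\tau\to0$ in \eqref{kappa}. The terms mixing $A$ and $A^c$ add up to $0$ in the limit, since their arguments no longer depend on $l\in A$ and $\sum_Au_l=0$. Hence $k(\varphi_\tau)=k(\varphi_1)+k(\varphi_2)$. For $1\ll|t|\ll1/\tau$ we have $G=t^{-2}(G_1+o(1))+\tau(G_2+o(1))$. So the Gauss map turns from $G_1$ to $G_2$ on one of these two real arcs, and turns back on the other. Hence $\Rot$ is additive, and $\sigma(\varphi_\tau)=-\sigma(\varphi_1)\sigma(\varphi_2)$. This proves the formula for the jump.

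Let $r_1$ be the number of real points of $A$, and let $k_1=k(\varphi_1)$. Summing over the two orientations of $\varphi_1$ produces the factor $q^{k_1}-(-1)^{r_1}q^{-k_1}$. By Lemma \ref{area}, $2k_1$ has the parity of twice the area of the convex lattice polygon with sides $u_p$, $p\in A$. By Pick's formula, this is the parity of $|A|$, hence of $r_1$. So the factor is divisible by $1+q$. The same holds for $\varphi_2$, and the jump is divisible by $(1+q)^2$.

Finally, let $\cP_0$ be the six points cut on the coordinate axes of the projective plane by two general real lines. The two orientations of a line have $\sigma q^k=q^{1/2}$ and $-q^{-1/2}$, and the lines meet once. So the jump is $\pm(q^{1/2}+q^{-1/2})^2$: the unique conic gives $\Rt=2$ on one side of the wall and $\Rt=-q-q^{-1}$ on the other.
\end{proof}

\end{document}
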